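# A rhombus inequality and the figure-eight knot: a short proof of the Ma–Xie theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Xie proved a conjecture of Falbel, Guilloux and Will: throughout the loxodromic range of the complex hyperbolic (3,3,4) triangle groups, the complement of the crown uniformizes the figure-eight knot complement. We give a short proof that can be checked by hand. It rests on one convexity inequality on the triangular tiling {3,8} and a parity argument. It does not assume that the groups are discrete, and it does not use the Poincaré polyhedron theorem.

## 1. Introduction

Let $I_1,I_2,I_3$ be complex reflections of order two of $\mathbf H^2_{\mathbb C}$. Assume that the mirrors of $I_1$ and $I_2$ meet at angle $\pi/4$, and that each meets the mirror of $I_3$ at angle $\pi/3$. Let $\Gamma$ be the group of even words in the $I_j$. Its limit set $\Lambda$ is the set of accumulation points in $S^3=\partial\mathbf H^2_{\mathbb C}$ of an orbit in $\mathbf H^2_{\mathbb C}$. Put $\Omega=S^3\setminus\Lambda$.

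Suppose that $W=I_3I_2I_1I_2$ is loxodromic. Its two fixed points cut the $\mathbb C$-circle through them into two open arcs. Let $\alpha$ be either arc. The *crown* is $\Lambda\cup\Gamma\alpha$. Write $\Sigma$ for the hyperbolic sphere with cone points of orders $3,3,4$.

**Theorem** (Ma–Xie [MX, Theorem 1.2]). *Whenever $W$ is loxodromic:*

1. *$\Omega/\Gamma$ is homeomorphic to the unit tangent bundle $T^1\Sigma$;*
2. *$(\Omega\setminus\Gamma\alpha)/\Gamma$ is homeomorphic to the figure-eight knot complement.*

In the parameter $t$ of [MX] one has $\operatorname{tr}W=2t/(1-2t)$. The hypothesis is therefore their full range $3/8<t\le\sqrt2-1$.

**Previous results.** Parker, Wang and Xie [PWX] proved that these groups are discrete by applying the Poincaré polyhedron theorem to a Dirichlet domain. Deraux and Falbel [DF] treated the parabolic endpoint $t=3/8$. Falbel, Guilloux and Will [FGW] introduced crowns, proved (2) near the $\mathbb R$-Fuchsian group $t=\sqrt2-1$, and conjectured it in general.

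To our knowledge, the only proof for the whole range is that of [MX]. It starts from the polyhedron of [PWX] and follows eight arcs and eight cutting discs relative to eight spinal spheres. It splits the parameter interval at $t=2/5$ and checks some inequalities by computer minimization.

Both [FGW] and [MX] identify the manifold at the Fuchsian parameter by the following fact of real hyperbolic geometry. So do we. It is the only result beyond textbook material that we use.

**Dehornoy's theorem** ([D], main theorem, part (2)). *Let $\gamma_8$ be the closed geodesic of $\Sigma$ that makes a figure eight around the two cone points of order 3, with either orientation. The complement of its lift in $T^1\Sigma$ is homeomorphic to the figure-eight knot complement.*

**What is new.** Our contribution is the proof. To each point $z$ of the closed ball we attach a function $f_z$ on the vertices of the tiling {3,8}, and we make two observations.

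- The function $f_z$ is strictly convex across every edge, so its local minima are global (§3). This gives discreteness and shows that the manifolds $\Omega/\Gamma$ form a fibre bundle over the parameter interval.
- Two more values of $f_z$ show that translates of the $\mathbb C$-circle of $W$ can cross only at a point fixed by a reflection exchanging them. Reflections are odd, so the arcs of the crown never cross (§4).

Ehresmann's argument then carries the Fuchsian picture along the whole interval (§5).

The functions $f_z$ are those that define the Dirichlet domain of [PWX], and Lemma 1 can be read as a quantitative form of their results on bisector intersections. Deforming an embedded crown is the idea of [FGW]. Rhombus inequalities are familiar from the hives of Knutson and Tao [KT].

## 2. Coordinates and the tiling

### Coordinates

Hermitian forms are linear in the first variable. Scale the polar vectors $r_j$ of the mirrors so that
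$$\langle r_j,r_j\rangle=2,\qquad \langle r_1,r_3\rangle=\langle r_2,r_3\rangle=-1,\qquad \langle r_2,r_1\rangle=-b .$$
Then $|b|=\sqrt2$. Put $a=1+b$, and lift $I_j$ to the linear map $R_jz=z-\langle z,r_j\rangle r_j$.

The element $W$ is the product of the reflections with polar vectors $r_3$ and $R_2r_1$, and $\langle R_2r_1,r_3\rangle=-\bar a$. Hence $\operatorname{tr}W=|a|^2-1$, and $W$ is loxodromic exactly when $a$ lies on the open arc
$$J=\{a\in\mathbb C:\ |a-1|=\sqrt2,\ |a|>2\}.$$
This arc contains the Fuchsian parameter $a_0=1+\sqrt2$.

For $a\in J$, the Gram determinant of the $r_j$ is $3-|a|^2<0$, and any two of the $r_j$ span a positive definite plane. So the Gram matrix has signature $(2,1)$ and the $r_j$ form a basis. In the coordinates $z=(x,y,w)=xr_1+yr_2+wr_3$,
$$R_1z=(by+w-x,\,y,\,w),\quad R_2z=(x,\,\bar bx+w-y,\,w),\quad R_3z=(x,\,y,\,x+y-w),$$
and
$$\langle z,z\rangle=|w|^2+|x+y-w|^2+|x|^2+|y|^2-2\operatorname{Re}(a\bar xy).\tag{1}$$
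The antilinear involution $\sigma(x,y,w)=(\bar y,\bar x,\bar w)$ preserves (1), commutes with $R_3$, and conjugates $R_1$ to $R_2$.

Let $B_a\subset\mathbb{CP}^2$ be the closed ball $\langle z,z\rangle\le0$, and let $S_a$ be its boundary. We use the same letter for a nonzero vector and its projective class.

### The tiling

Let $\mathcal T$ be the regular tiling of the real hyperbolic plane by triangles, eight at each vertex. Its symmetry group $H$ acts simply transitively on ordered triangles.

A *zigzag* is a sequence of vertices $(v_i)_{i\in\mathbb Z}$ in which $v_iv_{i+1}v_{i+2}$ is always a triangle and $v_{i+3}\ne v_i$. It is determined by any three consecutive terms. We identify zigzags that differ by a shift or reversal of the indices. Fix one, $Z=(v_i)$:

```
  v(-2) ------- v(0) ------- v(2)
      \         /  \         /  \
       \       /    \       /    \
        v(-1) ------- v(1) ------- v(3)
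```

We give the names $R_1,R_2,R_3,\sigma$ also to the following reflections of $\mathcal T$.

| reflection | fixes | exchanges |
|---|---|---|
| $R_1$ | $v_0$ | $v_1,\ v_{-1}$ |
| $R_2$ | $v_0$ | $v_1,\ v_2$ |
| $R_3$ | $v_{-1},\ v_2$ | $v_0,\ v_1$ |
| $\sigma$ | $v_0,\ v_1$ | $v_{-1},\ v_2$ |

The group $H$ is the Coxeter group on $\sigma,R_1,R_3$ with relations $(\sigma R_3)^2=(R_1R_3)^3=(\sigma R_1)^8=1$, and $R_2=\sigma R_1\sigma$. Our maps of $\mathbb C^3$ satisfy these relations, so each $a\in J$ defines an action of $H$ on $\mathbb C^3$.

The elements that act $\mathbb C$-linearly form the (3,3,4) reflection group $G=\langle R_1,R_2,R_3\rangle$. From now on $\Gamma$ denotes its even subgroup, and we call the elements of $G\setminus\Gamma$ *odd*. Both $G$ and $\Gamma$ are normal in $H$. The stabilizer $\langle\sigma,R_1\rangle$ of $v_0$ maps onto $H/\Gamma$, so $\Gamma$ is transitive on vertices.

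### The functions $f_z$

Define $p\in\mathbb C^3$ by $\langle z,p\rangle=w$ for all $z$. This vector is orthogonal to $r_1$ and $r_2$, hence negative, and it is fixed by $\sigma$ and $R_1$. For a vertex $v=gv_0$ with $g\in H$, we may therefore put
$$p_v=gp,\qquad f_z(v)=|\langle z,p_v\rangle|^2 .$$
Then $f_{gz}(gv)=f_z(v)$ for all $g\in H$. Since $v_1=R_3v_0$, $v_{-1}=R_1v_1$ and $v_2=R_2v_1$,
$$f_z(v_0)=|w|^2,\quad f_z(v_1)=|x+y-w|^2,\quad f_z(v_{-1})=|ay-x|^2,\quad f_z(v_2)=|\bar ax-y|^2.\tag{2}$$

For $z\in B_a$ the function $f_z$ is positive, and it is well defined up to a constant factor. Let $m(z)=m(a,z)$ be the set of vertices at which it attains its minimum. This set may be empty.

## 3. Local minima are global

**Lemma 1** (rhombus inequality). *Let $z\in B_a$ and $f=f_z$. Let $u_0,\dots,u_7$ be the neighbours of a vertex $v$, in either cyclic order. Then*
$$f(u_0)+f(u_2)>f(v)+f(u_1),\tag{3}$$
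$$f(u_0)+f(u_k)>2f(v)\qquad(k=3,4).\tag{4}$$

*Proof.* By equivariance, take $(v,u_0,u_1,u_2)=(v_0,v_{-1},v_1,v_2)$. By (1) and (2),
$$\begin{aligned}
f(v_{-1})+f(v_2)-f(v_0)-f(v_1)&=(|a|^2+2)(|x|^2+|y|^2)-6\operatorname{Re}(a\bar xy)-\langle z,z\rangle\\
&\ge(|a|-1)(|a|-2)(|x|^2+|y|^2).
\end{aligned}$$
This is positive, because $|a|>2$ and $(0,0,1)\notin B_a$. This proves (3).

Adding (3) to its shift $f(u_1)+f(u_3)>f(v)+f(u_2)$ gives (4) for $k=3$.

The half-turn $(R_1R_2)^2$ exchanges $u_0$ and $u_4$, fixes $p$, and acts as $-1$ on $p^\perp$. So $p_{u_0}=cp+q$ and $p_{u_4}=cp-q$ with $q\in p^\perp$, and $q\ne0$ by (2). Since $p_{u_0}$ and $p$ have the same negative norm, $|c|>1$. The parallelogram law gives $f(u_0)+f(u_4)\ge2|c|^2f(v)>2f(v)$. ∎

**Lemma 2.** *Let $z\in B_a$.*

(a) *If $f_z(o)\le f_z(u)$ for all neighbours $u$ of a vertex $o$, then $o\in m(z)$, and every other vertex of $m(z)$ is a neighbour of $o$. In particular, $m(z)$ is always finite.*

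(b) *If $m(a,z)\neq\emptyset$, then $\emptyset\ne m(a',z')\subset m(a,z)$ for all $(a',z')$ near $(a,z)$ with $z'\in B_{a'}$.*

*Proof.* (a) Write $f=f_z$, and call the graph distance from $o$ the *level*. We show by induction on $n$ that $f(v')\ge f(v)$ for every edge $vv'$ from level $n$ to level $n+1$, with strict inequality if $n\ge1$. This implies (a).

The case $n=0$ is the hypothesis. For $n\ge1$, choose a neighbour $u_0$ of $v$ at level $n-1$. By induction $f(u_0)\le f(v)$. The vertex $v'$ is neither equal nor adjacent to $u_0$. So, for a suitable cyclic order around $v$, we have $v'=u_k$ with $k\in\{2,3,4\}$.

If $k=3$ or $4$, then (4) gives $f(v')>f(v)$. If $k=2$, then $u_1$ is adjacent to both $u_0$ and $v'$, so it has level $n$. By induction $f(u_1)\ge f(u_0)$, and (3) gives $f(v')>f(v)$.

(b) Put $m=m(a,z)$, and let $N$ be the finite set of vertices outside $m$ that have a neighbour in $m$. Every value of $f_z$ on $N$ exceeds every value on $m$. By continuity, the same holds for $f_{z'}$ when $(a',z')$ is near $(a,z)$. Now apply (a) to a vertex that minimizes $f_{z'}$ on $m$. ∎

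Let $\mathcal S=\{(a,z):a\in J,\ z\in S_a\}$. Since the forms (1) are nondegenerate, $\mathcal S$ is a smooth manifold and $\mathcal S\to J$ is a proper submersion. Write $\Lambda_a,\Omega_a$ for the limit set and its complement at parameter $a$, and put $\mathcal U=\{(a,z)\in\mathcal S:z\in\Omega_a\}$.

**Proposition 3.** *A point $z\in S_a$ lies in $\Omega_a$ if and only if $m(z)\ne\emptyset$. The set $\mathcal U$ is open in $\mathcal S$, the group $\Gamma$ acts on it freely and properly discontinuously, and the projection $\pi:\mathcal U/\Gamma\to J$ is a proper submersion.*

*Proof.* *The limit set.* The reverse Cauchy–Schwarz inequality for negative vectors gives $v\in m(p_v)$. So if $z\in B_a$ and $m(z)\neq\emptyset$, Lemma 2(b) gives a neighbourhood of $z$ that contains $p_v$ for only finitely many $v$. If $z\in S_a$, this says that $z\notin\Lambda_a$. Taking instead $z=p$ and using transitivity on vertices, we see that each compact subset of $\mathbf H^2_{\mathbb C}$ contains $p_v$ for only finitely many $v$. In particular the group is discrete.

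Conversely, let $z\in S_a$ with $m(z)=\emptyset$. Then $|\langle z,p_v\rangle|$ is bounded along a sequence of distinct vertices. By the previous paragraph, the Euclidean norms $\|p_v\|$ tend to infinity along this sequence. A subsequence of $p_v/\|p_v\|$ therefore converges to a null vector orthogonal to $z$. Such a vector is proportional to $z$, so $z\in\Lambda_a$.

*Openness and proper discontinuity.* By Lemma 2(b), $\mathcal U$ is open. Take two points of $\mathcal U$, with minimum sets $m,m'$ and neighbourhoods $O,O'$ as in that lemma. If $\gamma O$ meets $O'$, then $\gamma m$ meets $m'$. Only finitely many $\gamma\in\Gamma$ do this.

*Freeness.* An element of $\Gamma$ with a fixed point in $\mathcal U$ has finite order, so it is conjugate to a power of some $R_iR_j$. A nontrivial such power has eigenvalue $1$ on the negative line orthogonal to $r_i,r_j$. It does not have eigenvalue $1$ on the positive plane they span. Hence it has no null eigenvector.

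*The projection.* It follows that $\mathcal U/\Gamma$ is a manifold and $\pi$ is a submersion. The set $\{(a,z)\in\mathcal S:v_0\in m(a,z)\}$ is closed in $\mathcal S$, hence proper over $J$. It lies in $\mathcal U$, and it maps onto $\mathcal U/\Gamma$ because $\Gamma$ is transitive on vertices. So $\pi$ is proper. ∎

## 4. The crown is embedded

Put $\tau=\sigma R_3$. Then $R_1v_i=v_{-i}$ and $\tau v_i=v_{1-i}$, so the stabilizer of the zigzag $Z$ in $H$ is the infinite dihedral group $E=\langle R_1,\tau\rangle$. Let
$$P=(\tau R_1)^2=R_3R_2R_3R_1,$$
so that $Pv_i=v_{i+2}$. The $\mathbb C$-linear elements of $E$ are those of $\langle P\rangle$, which lie in $\Gamma$, and those of $\langle P\rangle R_1$, which are odd.

The relation $R_3R_2R_3=R_2R_3R_2$ gives $W=\rho P^{-1}\rho^{-1}$, where $\rho=R_2R_1\in\Gamma$. So we may replace $W$ by $P$ in the Theorem.

The group $E$ preserves the plane $L=\{y=w\}$. In the coordinates $(x,y)$ on $L$,
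$$R_1(x,y)=(ay-x,\,y),\qquad \tau(x,y)=(\bar y,\bar x),\qquad P=\begin{pmatrix}-1&a\\-\bar a&|a|^2-1\end{pmatrix}.$$
This matrix has determinant $1$ and trace
$$T=|a|^2-2>2.$$
So it has eigenvalues $\lambda^{\pm1}$ with $\lambda>1$, and its eigenvectors $e_\pm$ are null. The $\mathbb C$-circle through $e_\pm$ consists of the null points of $L$. By (1), these are the points $(x,1,1)$ with
$$|x|^2+1=\operatorname{Re}(a\bar x),\qquad\text{that is,}\qquad |x-a/2|=\tfrac12\sqrt{|a|^2-4}.\tag{5}$$

Remove $e_\pm$ from this circle and call the result $C=\alpha\sqcup\alpha'$. The element $P$ preserves each of the two arcs. The reflection $R_1$ inverts $P$, so it exchanges $e_+$ and $e_-$. It acts on the circle as the half-turn $x\mapsto a-x$, so it exchanges the arcs too. Therefore
$$\text{every odd element of $E$ exchanges $\alpha$ and $\alpha'$.}\tag{6}$$

Since $E$ normalizes $\langle P\rangle$, it preserves $C$. Each zigzag $Y=gZ$, with $g\in H$, thus has a well-defined set $C_Y=gC$. By (2) and (5), a point $z=(x,1,1)$ of $C$ satisfies $f_z(v_{-1})+f_z(v_1)=|a-x|^2+|x|^2=T$. By equivariance,
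$$f_z(u)+f_z(u'')=Tf_z(u')\quad\text{if $z\in C_Y$ and $u,u',u''$ are consecutive in $Y$.}\tag{7}$$

**Lemma 4.** *Let $Y$ be a zigzag and $z\in C_Y$.*

(a) *The set $m(z)$ is nonempty and consists of vertices of $Y$.*

(b) *If also $z\in C_{Y'}$ for a zigzag $Y'\neq Y$, then some odd element fixes $z$ and maps $Y'$ to $Y$.*

*Proof.* Both statements are invariant under $H$, so take $Y=Z$. Write $z=c_+e_++c_-e_-$ with $c_\pm\ne0$. For any vertex $v$ we have $\langle e_\pm,p_v\rangle\ne0$, so $f_z(P^nv)=f_{P^{-n}z}(v)\to\infty$ as $n\to\pm\infty$. Hence the restriction of $f_z$ to $Z$ has a minimum. After applying an element of $E$, assume that it is attained at $v_0$. Write $z=(x,1,1)$. Then $f_z(v_0)=1$ and $|x|^2=f_z(v_1)\ge1$.

The element $\rho$ is the quarter-turn about $v_0$ taking $v_{-1}$ to $v_2$. So the neighbours of $v_0$ are, in cyclic order,
$$v_{-2},\ v_{-1},\ v_1,\ v_2,\ \rho v_1,\ \rho v_2,\ R_1\rho v_2,\ R_1\rho v_1 .$$
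Call the last four *outer*. We claim that
$$f_z>T\quad\text{at the outer neighbours.}\tag{8}$$

On $J$ we have $\operatorname{Re}a>0$ and $|\operatorname{Im}a|\le\sqrt2$, so $\operatorname{Re}a\ge\sqrt T$. By (5), it follows that $\operatorname{Re}x>0$. Substituting $\rho^{-1}z=(x+1,\,\bar bx,\,1)$ in (2) gives
$$f_z(\rho v_1)=|\bar ax|^2\ge|a|^2>T,\qquad f_z(\rho v_2)=|x+\bar a|^2>(\operatorname{Re}a)^2\ge T.$$
The point $R_1z$ satisfies the same assumptions as $z$, which gives the other two inequalities in (8).

(a) We have $f_z\ge1$ on $Z$, and $f_z>1$ at the outer neighbours. By Lemma 2(a), $v_0\in m(z)$ and all of $m(z)$ lies on $Z$.

(b) By (a) applied to $Y'$, the vertex $v_0$ occurs in $Y'$. The terms before and after it are adjacent neighbours of $v_0$, and by (7) their values add up to $T$. By (8), neither is outer. Since $Y'\ne Z$, they are $\{v_1,v_2\}$ or $\{v_{-1},v_{-2}\}$. After applying $R_1$ if necessary, assume the former.

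Now $R_3$ maps $(v_0,v_1,v_2)$ to $(v_1,v_0,v_2)$, so $Y'=R_3Z$. Hence $R_3z=(x,1,x)$ lies in $L$. This forces $x=1$, so $R_3z=z$. Thus $R_3$ is the required odd element. ∎

**Proposition 5.** *The arc $\alpha$ lies in $\Omega_a$. If $\gamma\in\Gamma$ and $\gamma\alpha$ meets $\alpha$, then $\gamma\in\langle P\rangle$.*

*Proof.* The first statement follows from Lemma 4(a) and Proposition 3.

Let $z\in\alpha\cap\gamma\alpha$, and suppose that $\gamma Z\ne Z$. Lemma 4(b) gives an odd element $r$ with $rz=z$ and $r\gamma Z=Z$. Then $r\gamma$ is an odd element of $E$. By (6),
$$z=rz\in r\gamma\alpha=\alpha',$$
which contradicts $z\in\alpha$. So $\gamma\in E\cap\Gamma=\langle P\rangle$. ∎

*Remark.* The crossing in Lemma 4(b) does occur. The point $(1,1,1)$ is null when $|a|^2=5$. This is the value $t=2/5$ at which the proof in [MX] splits into cases. The circles cross there, but an arc of one crown meets only arcs of the other crown.

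## 5. Proof of the Theorem

### The topology does not depend on $a$

Choose $e_\pm$ to depend smoothly on $a\in J$, with $\langle e_+,e_-\rangle=1$. The two arcs are parametrized by
$$s\longmapsto e_-\pm i\lambda^{2s}e_+\qquad(s\in\mathbb R),$$
and $P$ acts by $s\mapsto s+1$. Fix either sign. By Proposition 5 we obtain an injective immersion $J\times\mathbb R/\mathbb Z\to\mathcal U/\Gamma$ that commutes with the projections to $J$. It is proper, so its image $\mathcal K$ is a closed submanifold, and $\pi|_{\mathcal K}$ is a submersion.

Identify $J$ with $\mathbb R$. Using a partition of unity, lift the unit vector field of $\mathbb R$ to a vector field on $\mathcal U/\Gamma$ that is tangent to $\mathcal K$. Since $\pi$ is proper, its flow is complete. The flow maps fibres to fibres and preserves $\mathcal K$. Hence the pairs
$$(\Omega_a/\Gamma,\ K_a),\qquad K_a=\mathcal K\cap\pi^{-1}(a)=(\Gamma\alpha)/\Gamma,$$
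are diffeomorphic for all $a\in J$. It remains to identify one of them.

### The Fuchsian parameter

We recall the classical description of this case (see [FGW]). At $a_0=1+\sqrt2$ the form (1) is real. The group $G$ acts on one sheet $\mathbf H^2_{\mathbb R}$ of $\{q\in\mathbb R^3:\langle q,q\rangle=-1\}$ as the usual (3,3,4) reflection group. So $\Lambda_{a_0}$ is the circle of real null points.

A non-real null point has a representative $z$, unique up to sign, with $\langle z,\bar z\rangle=-2$. Its real and imaginary parts $q,\xi$ are orthogonal, with $\langle q,q\rangle=-1$ and $\langle\xi,\xi\rangle=1$. We fix the sign by requiring $q\in\mathbf H^2_{\mathbb R}$. Thus $(q,\xi)\mapsto q+i\xi$ is an equivariant homeomorphism $T^1\mathbf H^2_{\mathbb R}\to\Omega_{a_0}$, and $\Omega_{a_0}/\Gamma\cong T^1\Sigma$. This proves part (1).

The plane $L$ is defined over $\mathbb R$, so $q+i\xi\in L$ exactly when $q,\xi\in L$. This says that $(q,\xi)$ is tangent to the axis of $P$. So $\alpha$ and $\alpha'$ are the lifts of this axis with its two orientations.

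Finally, $P=(R_3R_2)(R_3R_1)$ is a product of rotations through $2\pi/3$, in opposite senses, about the two vertices of angle $\pi/3$ of the fundamental triangle. Its axis therefore projects to $\gamma_8$, and $K_{a_0}$ is the lift of $\gamma_8$ with one of its orientations. By Dehornoy's theorem, the complement of $K_{a_0}$ is the figure-eight knot complement. This proves part (2). ∎

## References

[D] P. Dehornoy, *La courbe en huit sur les sphères à pointes et le nœud de huit*, Séminaire de théorie spectrale et géométrie **36** (2019–2021), 1–30. arXiv:2409.06532.

[DF] M. Deraux and E. Falbel, *Complex hyperbolic geometry of the figure-eight knot*, Geom. Topol. **19** (2015), 237–293.

[FGW] E. Falbel, A. Guilloux and P. Will, *Slim curves, limit sets and spherical CR uniformisations*, Groups Geom. Dyn. **18** (2024), 1507–1557.

[KT] A. Knutson and T. Tao, *The honeycomb model of $GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture*, J. Amer. Math. Soc. **12** (1999), 1055–1090.

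[MX] J. Ma and B. Xie, *Figure-eight knot is always over there*, arXiv:2310.05408 (2023).

[PWX] J. R. Parker, J. Wang and B. Xie, *Complex hyperbolic (3,3,n) triangle groups*, Pacific J. Math. **280** (2016), 433–453.
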